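\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\Dh}{\Delta_{\mathrm{HS}}}
\newcommand{\Dt}{\Delta_{\mathrm{tr}}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal Berry--Esseen bounds on Dirichlet structures]{Optimal Berry--Esseen bounds for Hilbert-valued Gaussian approximation on Dirichlet structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

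\begin{abstract}
We prove a carr\'e du champ bound for Gaussian approximation in a separable Hilbert space which holds uniformly over balls. It extends the bound of Bourguin and Campese from smooth test functions to indicators, in a distance that implies convergence in distribution. The target covariance is arbitrary, and the rate is linear in the discrepancy as soon as four eigenvalues are positive. In infinite dimension the bound is attained, up to an absolute constant, for every covariance, every bound on the centers and every size of the discrepancy. As applications, we obtain Berry--Esseen versions of the Fourth Moment Theorem and of the functional Breuer--Major theorem.
\end{abstract}
\maketitle

\section{Introduction}

Tests and confidence sets for functional data are often built from the norm of a random variable with values in a separable Hilbert space $(K,|\cdot|)$. The quality of a Gaussian approximation in $K$ is therefore traditionally measured on balls, that is, by
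\[
\beta_R(F,Z)=\sup_{|a|\le R}\ \sup_{r\ge0}\big|P(|F-a|\le r)-P(|Z-a|\le r)\big|,\qquad R\ge0 .
\]
For normalized sums of i.i.d.\ variables, Zalesskii, Sazonov and Ulyanov \cite{ZSU} obtained the rate $n^{-1/2}$, with a constant involving six eigenvalues of the covariance which cannot be improved in general.

For non-linear functionals, the main tool is the Malliavin--Stein method of Nourdin and Peccati \cite{NP}. Bourguin and Campese \cite{BC} carried it over to Hilbert-valued variables on a Dirichlet structure with generator $L$ and carr\'e du champ $\Gamma$. For centered $F$ and a centered, non-degenerate Gaussian $Z$ with covariance $S$, their main theorem reads
\begin{equation}\label{eq:BC}
d_2(F,Z)\le\tfrac12\Dh,\qquad \Dh=\|\Gamma(F,-L^{-1}F)-S\|_{L^2(\Omega;\HS)} .
\end{equation}
The test functions defining $d_2$ have Hessians bounded in Hilbert--Schmidt norm. In infinite dimension this excludes even smooth non-constant functions of the norm, and convergence in $d_2$ does not imply convergence in distribution \cite{BBCP}.

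In this paper we determine how well the carr\'e du champ controls $\beta_R$. One scalar quantity has to be added to $\Dh$, and we put
\[
\Dt=\|\tr(\Gamma(F,-L^{-1}F)-S)\|_{L^2(\Omega)},\qquad \Delta=\Dh+\Dt .
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $S$, followed by zeros if there are finitely many, and set
\[
\La_k=\Big(\sum_{j\ge k}\lambda_j^2\Big)^{1/2},\qquad T_k=\sum_{j\ge k}\lambda_j,\qquad
\Psi_n(u)=\prod_{k=1}^n\Big(\frac{u}{u+\La_k}\Big)^{1/2},\quad \Psi_n(0)=0 .
\]
Our main result (Theorem \ref{thm:main}) is that, with an absolute constant $C$ and no assumption on $S$,
\begin{equation}\label{eq:main}
\beta_R(F,Z)\le C\Big[\Psi_2(\Delta)+\Psi_4\Big(\sqrt{(T_4+R^2)\Dh}\Big)\Big].
\end{equation}
In particular, if $\lambda_4>0$, then
\begin{equation}\label{eq:linear}
\beta_R(F,Z)\le C\Big[\frac{\Delta}{\sqrt{\La_1\La_2}}+\frac{(T_4+R^2)\,\Dh}{\sqrt{\La_1\La_2\La_3\La_4}}\Big].
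\end{equation}
Passing to indicators thus costs neither a power nor a logarithm. For $R>0$, convergence in $\beta_R$ implies convergence in distribution (Lemma \ref{lem:weak}).

The bound \eqref{eq:main} is optimal in its whole range. If $\dim K=\infty$, then for all $S$, $R$ and $\eps$,
\begin{equation}\label{eq:modulus}
\sup_{F:\ \Delta\le\eps}\beta_R(F,Z)\asymp\Psi_2(\eps)+\Psi_4\Big(\sqrt{(T_4+R^2)\eps}\Big)
\end{equation}
with absolute constants, the supremum running over all Dirichlet structures (Theorem \ref{thm:lower}). For example, if $R>0$ and $S$ has rank $k\le3$, the worst error has order $\eps^{k/4}$ as $\eps\to0$, so four eigenvalues are needed for a linear rate. For chaotic eigenfunctions, $\Delta^2$ is at most a constant times $\E|F|^4-\E|Z|^4$. This gives a Fourth Moment Theorem on balls, without the covariance condition of \cite{BC} (Corollary \ref{cor:four}).

Several remedies for the weakness of $d_2$ are known. D\"uker and Zoubouloglou \cite{DZ} and Bourguin and Campese \cite{BC2} bound a stronger smooth distance by the expected trace norm of the discrepancy, while Vidotto and Zheng \cite{VZ} add the difference of the second moments to $d_2$. These bounds do not apply to indicators. In $\mathbb R^d$, Nourdin, Peccati and Yang \cite{NPY} proved a bound over convex sets which is linear in $\Dh$, but whose constant grows with $d$ and $S^{-1}$. Dimension-free bounds on balls were obtained for two Gaussian laws by G\"otze, Naumov, Spokoiny and Ulyanov \cite{GNSU}, who identified the factor $(\La_1\La_2)^{-1/2}$. For recent results on independent sums, see \cite{NSSU}.

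Our proof splits $K$ into four spectral blocks and interpolates between $F$ and $Z$ at a different speed in each. As in \cite{SY,NPY}, the unknown distance itself supplies the anti-concentration needed along the way.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:main} contains the upper bound, its optimality and the fourth moment bound. Section \ref{sec:BM} treats the Breuer--Major theorem.

\section{Preliminaries}\label{sec:prelim}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\dK$ for the Kolmogorov distance, and $Q(Y,u)=\sup_yP(y\le Y\le y+u)$. The letters $\zeta,\zeta_j$ denote independent standard Gaussians, and the $e_j$ are orthonormal vectors with $Se_j=\lambda_je_j$. The functions $\Psi_n$ are non-decreasing, $\Psi_n(2u)\le2^{n/2}\Psi_n(u)$, and $\Psi_4\le\Psi_2$.

\subsection{Dirichlet structures and Stein kernels}

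We use the setting of \cite[Section 2.3]{BC}. Thus $\Gamma$ satisfies the chain rule and $\E\Gamma(f,g)=-\E[fLg]$, and $L$ is diagonalizable, with a bounded pseudo-inverse such that $LL^{-1}f=f-\E f$. The domain $\mathbb D$ consists of those $F\in L^2(\Omega;K)$ whose coordinates $F^i$ in an orthonormal basis satisfy $\sum_i\E\Gamma(F^i,F^i)<\infty$. For centered $F\in\mathbb D$, the operator $\tau=\Gamma(F,-L^{-1}F)$ has entries
\[
\tau_{ij}=\Gamma(F^j,-L^{-1}F^i).
\]
The definition in \cite[Section 2.3]{BC} symmetrizes this matrix. We use the unsymmetrized version, as do \cite{DZ} and the moment and contraction estimates of \cite{BC}. The two agree for eigenfunctions. By positivity of $\Gamma$, the squared trace norm of $\tau$ is at most $\sum_i\Gamma(F^i,F^i)\sum_i\Gamma(L^{-1}F^i,L^{-1}F^i)$, so the trace norm is integrable.

A random operator $\tau$ with integrable trace norm is a \emph{Stein kernel} of $X\in L^2(\Omega;K)$ if
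\begin{equation}\label{eq:stein}
\E\ip X{\Phi(X)}=\E\ip\tau{\nabla\Phi(X)}
\end{equation}
for all $C^1$ maps $\Phi\colon K\to K$ with bounded derivative, where $\ip\tau B=\tr(\tau^*B)$. The operator $\Gamma(F,-L^{-1}F)$ is a Stein kernel of $F$. Indeed, for maps involving finitely many coordinates, \eqref{eq:stein} follows from integration by parts and the chain rule, and the general case follows by dominated convergence. The Gaussian $Z$ has kernel $S$, a linear image $BX$ has kernel $B\tau B^*$, and kernels add under independent sums.

Let $F$ have kernel $S+A$, and let $Z$ be independent of $(F,A)$. Split $K$ into finitely many orthogonal $S$-invariant subspaces $K_k$, and denote the corresponding components and blocks by subscripts. For piecewise affine continuous functions $s_k(t)\in[0,1]$, put $b_k=\sqrt{1-s_k}$ and
\begin{equation}\label{eq:path}
X(t)=\sum_k\big(b_kF_k+\sqrt{s_k}\,Z_k\big).
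\end{equation}
Then $X(t)$ has kernel $S+(b_kb_lA_{kl})_{k,l}$. If $f\in C^2(K)$ has Hessian bounded in operator norm, differentiating and applying \eqref{eq:stein} to $F$ and to $Z$ gives
\begin{equation}\label{eq:interp}
\frac{d}{dt}\E f(X(t))=-\frac12\sum_{k:\,0<s_k<1}\ \sum_l\frac{\dot s_kb_l}{b_k}\,\E\ip{A_{kl}}{\nabla^2_{kl}f(X(t))}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $X$ have kernel $S+A$, and put $T=\tr S$ and $\delta_0=\|\tr A\|_2+\|A\|_{L^2(\Omega;\HS)}$. Then, for $M\ge1$,
\[
\big\||X|^2\big\|_2\le3T+2\delta_0,\qquad
\big\|(|X|-M\sqrt T)_+\big\|_2\lesssim\sqrt T e^{-M}+\sqrt{\delta_0}.
\]
\end{lemma}

\begin{proof}
Let $Y=|X|^2$ and $\psi(y)=y/(1+y/n)$, so that $0\le y\psi'\le\psi\le y$. Taking $\Phi(x)=\psi(|x|^2)x$ in \eqref{eq:stein} yields
\[
\E\psi(Y)^2\le\E[Y\psi(Y)]\le\E\big[\psi(Y)(|\tr\tau|+2\|\tau\|_{\rm op})\big]\le(3T+2\delta_0)\|\psi(Y)\|_2 .
\]
Letting $n\to\infty$ proves the first bound.

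Next let $\varphi\in C^2$ vanish near $0$ and satisfy $0\le\varphi''\le2$. The Hessian of $\varphi(|x|)$ has the form $c_1\Id+c_2\,x\otimes x/|x|^2$ with $|c_1|,|c_2|\le2$. Hence \eqref{eq:interp}, with a single block, gives $\E\varphi(|X|)\le\E\varphi(|Z|)+\delta_0$. Let $\varphi(r)$ increase to $(r-M\sqrt T)_+^2$ and use $\E e^{|Z|^2/(4T)}\le\sqrt2$ (or $Z=0$ if $T=0$).
\end{proof}

\subsection{Gaussian quadratic forms and smoothing}

We use two published results. First, if $Z$ is a centered Gaussian with $\La_2>0$, the density of $|Z|^2$ is bounded by $C(\La_1\La_2)^{-1/2}$ \cite[Theorem 2.7]{GNSU}. Second, every self-decomposable law on $\mathbb R$ is unimodal \cite{Ya}. This applies to $|Z|^2$, which is a sum of independent Gamma variables.

\begin{lemma}\label{lem:gauss}
Let $W_1,W_2$ be independent Hilbert-valued Gaussians with arbitrary means, whose covariances have Hilbert--Schmidt norms $\sigma_1,\sigma_2$. Put $Y_k=|W_k|^2$. For $u>0$ and $G\in C_b^1(\mathbb R)$,
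\begin{align}
Q(Y_1+Y_2,u)&\lesssim u\big((\sigma_1+u)(\sigma_2+u)\big)^{-1/2},\label{eq:g1}\\
|\E G'(Y_1+Y_2)|&\lesssim\|G\|_\infty(\sigma_1\sigma_2)^{-1/2},\label{eq:g2}\\
|\E G(Y_1+u)-\E G(Y_1)|&\lesssim\|G\|_\infty(u/\sigma_1)^{1/2}.\label{eq:g3}
\end{align}
In particular, $Q(|Z-a|^2,u)\lesssim\Psi_2(u)$ for all $a\in K$.
\end{lemma}

\begin{proof}
The characteristic function of $(\sqrt\lambda\zeta+b)^2$ is that of $\lambda\zeta^2$ multiplied by $\exp(i\theta b^2/(1-2i\theta\lambda))$. The latter is the characteristic function of a compound Poisson variable, or of a constant if $\lambda=0$. So the means only add independent summands, and we may assume that they vanish.

The covariance of $(W_1,W_2)$ satisfies $\La_1\ge\max(\sigma_1,\sigma_2)$ and $\La_2\ge\min(\sigma_1,\sigma_2)$. The density of $Y_1+Y_2$ is therefore bounded by $C(\sigma_1\sigma_2)^{-1/2}$. By unimodality its total variation is at most twice this bound, which gives \eqref{eq:g2}. For \eqref{eq:g1}, note that $Q(Y_1+Y_2,u)\lesssim Q(Y_1+u\zeta_1^2+Y_2+u\zeta_2^2,2u)$ and apply the density bound to the vectors $(W_k,\sqrt u\zeta_k)$.

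By unimodality again, the density of $Y_1$ and its translate by $u$ are within $4Q(Y_1,u)$ in $L^1$. Thus \eqref{eq:g3} follows from \eqref{eq:g1} with $W_2=0$. The last assertion follows by separating the even and the odd $e_j$.
\end{proof}

\begin{lemma}\label{lem:split}
Write $Z=(Z'+Z'')/\sqrt2$ with independent copies $Z',Z''$ of $Z$. If $f$ is bounded and $\psi$ is a continuous polynomial of degree at most two, then
\[
|\E[f(Z)\psi(Z)]|\lesssim\|\psi(Z)\|_2\,\big\|\E[f(Z)\mid Z']\big\|_{4/3}.
\]
\end{lemma}

\begin{proof}
Let $\psi_0+\psi_1+\psi_2$ be the chaos expansion of $\psi$, and put $\tilde\psi=\psi_0+\sqrt2\psi_1+2\psi_2$. By Mehler's formula, $\E[\tilde\psi(Z')\mid Z]=\psi(Z)$, so $\E[f(Z)\psi(Z)]=\E[f(Z)\tilde\psi(Z')]$. Now condition on $Z'$, and use H\"older's inequality and the hypercontractive bound $\|\tilde\psi(Z')\|_4\lesssim\|\psi(Z)\|_2$.
\end{proof}

The last lemma is a standard smoothing inequality.

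\begin{lemma}\label{lem:smooth}
If $\xi$ is independent of the real variables $Y,Y_0$ and $P(0\le\xi\le u)\ge3/4$, then $\dK(Y,Y_0)\le2\dK(Y+\xi,Y_0+\xi)+2Q(Y_0,u)$.
\end{lemma}

\begin{proof}
Let $H(r)=P(Y\le r)-P(Y_0\le r)$ and $d=\sup|H|$. On $[r,r+u]$ we have $H\ge H(r)-Q(Y_0,u)$. If $\sup H=d$, this gives $\sup_r\E H(r+u-\xi)\ge d/2-Q(Y_0,u)$. If $\inf H=-d$, argue in the same way on $[r-u,r]$.
\end{proof}

\section{Gaussian approximation on balls}\label{sec:main}

We first check that $\beta_R$ controls convergence in distribution.

\begin{lemma}\label{lem:weak}
If $R>0$ and $\beta_R(F_n,Z)\to0$, then $F_n\to Z$ in distribution in $K$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an orthogonal projection of finite rank. The pairs $(|F_n|^2,\Pi F_n)$ are tight in the closed set $\{(y,x):|x|^2\le y\}$. For $\theta>0$ and $a\in\Pi K$ with $|a|\le R$, the function $e^{-\theta y+2\theta\ip xa}$ is bounded on this set, and its expectation $e^{\theta|a|^2}\E e^{-\theta|F_n-a|^2}$ converges to the corresponding value for $Z$. A Laplace transform on an open set determines a law, so $(|F_n|^2,\Pi F_n)\to(|Z|^2,\Pi Z)$ in distribution. Hence also $|F_n-\Pi F_n|\to|Z-\Pi Z|$ in distribution, and we conclude by letting $\Pi\uparrow\Id$.
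\end{proof}

\subsection{A carr\'e du champ bound}

\begin{theorem}\label{thm:main}
Let $Z$ be a centered Gaussian on $K$ with an arbitrary covariance operator $S$, and let $F\in\mathbb D$ be centered with $\Delta<\infty$. Then, for every $R\ge0$,
\[
\beta_R(F,Z)\lesssim\Psi_2(\Delta)+\Psi_4(\omega),\qquad\text{where }\ \omega=\sqrt{(T_4+R^2)\Dh}.
\]
The same holds for any $F$ with a Stein kernel $\tau$, if $\tau$ replaces $\Gamma(F,-L^{-1}F)$ in $\Dh$ and $\Dt$.
\end{theorem}

We deduce the theorem from the following special case.

\begin{proposition}\label{prop:core}
Let $F$ have a Stein kernel, and suppose that $0<\Delta\le\La_3$ and $\omega\le2\La_3$. Then, with $m=(\La_1\La_2)^{-1/2}$ and $0/0=0$,
\begin{equation}\label{eq:core}
\beta_R(F,Z)\lesssim m\Big(\Delta+\frac{\omega^2}{\sqrt{\La_3(\La_4+\omega)}}\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
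If $\Delta=0$, then $F$ and $Z$ have the same law by \eqref{eq:interp}. If $0<\Delta<\omega\le\La_3$, the proposition gives the assertion directly. In the remaining cases $\omega\le\Delta$ or $\omega>\La_3$, so $u=\max(\Delta,\omega)$ satisfies $\Psi_2(u)\le\Psi_2(\Delta)+2\Psi_4(\omega)$.

Append to $F$ and $Z$ an independent $N(0,u\Id)$ vector of $\mathbb R^3$, and mark the resulting objects on $K\oplus\mathbb R^3$ by hats. The discrepancies do not change. Moreover $\hat\La_k\ge\max(\La_k,u)$ for $k\le3$, and $\hat T_4\le T_4+3u$. Hence $\Delta\le\hat\La_3$ and $\hat\omega\le2u\le2\hat\La_3$, and the proposition gives $\beta_R(\hat F,\hat Z)\lesssim\hat mu\lesssim\Psi_2(u)$. Lemma \ref{lem:smooth} with $\xi=u(\zeta_1^2+\zeta_2^2+\zeta_3^2)$, together with Lemma \ref{lem:gauss}, yields
\[
\beta_R(F,Z)\lesssim\beta_R(\hat F,\hat Z)+\Psi_2(12u)\lesssim\Psi_2(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
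By scaling, assume that $\La_1=1$, so that $m=\La_2^{-1/2}\ge1$. Fix $a$ with $|a|\le R$ and put
\[
N=1+\frac{T_4+R^2}{\La_3},\qquad\delta=\Dt+N\Dh=\Delta+\frac{\omega^2}{\La_3}\le5\La_3 .
\]
Then $T_k+R^2\le3N\La_k$ for $k\le3$. Since $\La_4+\omega\le3\La_3$, the quantity $m\delta$ is at most a constant times the right side of \eqref{eq:core}.

\smallskip\noindent\emph{Step 1: the blocks.}
For $k=1,2,3$, let $K_k$ be spanned by the $e_j$ with $j\equiv k\pmod4$ and $\lambda_j\ge\La_k/(24N)$. Let $K_4$ be the orthogonal complement of these three spaces, and let $S_k$ be the restriction of $S$ to $K_k$. Subscripts such as ${\ge}k$ refer to sums of blocks.

By monotonicity, $\sum_{j\equiv k}\lambda_j^2\ge\La_k^2/4$ for $k\le4$. For $k\le3$, the indices discarded from this sum contribute at most $T_k\La_k/(24N)\le\La_k^2/8$. In particular $e_k\in K_k$ for $k\le3$. It follows that
\[
\|S_k\|_{\HS}\ge\La_k/3,\quad\tr S_{\ge k}\le T_k\quad(k\le4),\qquad\dim K_k\le72N^2\quad(k\le3).
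\]
Let $\mathcal C$ be the class of all random variables having a Stein kernel $S+A$ with
\[
\|A\|_{L^2(\Omega;\HS)}\le\Dh,\qquad\|\tr A_{kk}\|_2\le27\delta\quad(k\le4).
\]
It contains $F$, because $|\tr A_{kk}|\le9N\|A\|_{\HS}$ for $k\le3$. It is also stable under the interpolation \eqref{eq:path}.

\smallskip\noindent\emph{Step 2: smoothing.}
Let $D=\sup_{X\in\mathcal C}\dK(|X-a|^2,|Z-a|^2)$. By Lemma \ref{lem:gauss}, there is an absolute constant $c_0$ with $Q(|Z-a|^2,u)\le c_0mu$. Put $\eta=D/(2c_0m)$. If $\eta\le\delta$ we are done, so assume that $\eta>\delta$.

Given $r\in\mathbb R$, choose a smooth non-increasing $g$ equal to $1$ on $(-\infty,r]$ and to $0$ on $[r+\eta,\infty)$, with $|g'|\lesssim\eta^{-1}$ and $|g''|\lesssim\eta^{-2}$. Put $h(x)=g(|x-a|^2)$. The choice of $\eta$ gives
\begin{equation}\label{eq:boot}
D\le2\sup_{r,\,X\in\mathcal C}|\E h(X)-\E h(Z)|,\qquad
\sup_{X\in\mathcal C}\E|g'(|X-a|^2)|\lesssim\frac{2D+c_0m\eta}{\eta}\lesssim m .
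\end{equation}
From now on $F$ is an arbitrary element of $\mathcal C$, with kernel $S+A$. It suffices to bound $|\E h(F)-\E h(Z)|$ by the right side of \eqref{eq:core}.

\smallskip\noindent\emph{Step 3: moving the first three blocks.}
For $0<t<1/\La_3$, let $X=X(t)$ be given by \eqref{eq:path} with
\[
s_k=\min(1,t\La_k)\quad(k\le3),\qquad s_4=0,
\]
and put $Y=|X-a|^2$. Split $Z$ as in Lemma \ref{lem:split}, let $\E_Z$ denote integration over $(Z',Z'')$ alone, and define
\[
p=\E\big[|g'(Y)|\ \big|\ F,Z'\big],\qquad q=(\E_Zp^{4/3})^{3/4},\qquad\bar p=\big((s_1+\eta)(s_2\La_2+\eta)\big)^{-1/2}.
\]
Given $(F,Z')$, the $X_k$ are independent Gaussians with covariances $s_kS_k/2$. Thus \eqref{eq:g1} and \eqref{eq:boot} show that
\begin{equation}\label{eq:pq}
p,q\lesssim\bar p,\qquad\E p\lesssim m,\qquad\E q^{4/3}\lesssim m\bar p^{1/3},\qquad\E q^2\le\E p^2\lesssim m\bar p .
\end{equation}

Let $H_{kl}=\E_Z\nabla^2_{kl}h(X)$, and suppose that $k\le l$, $k\le3$ and $s_k<1$. For $B\colon K_l\to K_k$ with $\|B\|_{\HS}=1$, Gaussian integration by parts gives
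\[
\ip B{H_{kl}}=2s_k^{-1/2}\E_Z\big[g'(Y)\ip{S_k^{-1}Z_k}{B(X_l-a_l)}\big].
\]
Since $S_k\ge\La_k/(24N)$, the quadratic polynomial on the right has $L^2$ norm in $Z$ at most $C(N/\La_k)^{1/2}(|F_l|+R+\sqrt{T_l})$. Lemma \ref{lem:split} therefore yields
\begin{equation}\label{eq:H}
\|H_{kl}\|_{\HS}\lesssim\frac{N}{\La_k\sqrt t}\,q\,w_{\min(l,3)},\qquad w_l=\sqrt{\La_l}+\frac{|F_{\ge l}|}{\sqrt N}.
\end{equation}
If $t<1$ and $l\le2$, we can also integrate by parts twice. Bessel's inequality for the Hermite polynomials of degree two then gives $\|H_{kl}\|_{\HS}\lesssim N/(t\La_k\La_l)$. Accordingly, for $l\le3$ set
\[
V_l=\min\big(qw_l,(\La_l\sqrt t)^{-1}\big)\ \text{ if $t<1$ and $l\le2$},\qquad V_l=qw_l\ \text{ otherwise}.
\]

Let $n=n(t)$ be the first index with $s_n<1$. Only the terms with $k,l\ge n$ contribute to \eqref{eq:interp}. Using $H_{lk}=H_{kl}^*$, $\dot s_k\le\La_{\min(k,l)}$, $b_k\ge b_n$ and $N\Dh\le\delta$, we obtain
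\begin{equation}\label{eq:int}
|\E h(F)-\E h(Z_{\le3}+F_4)|\lesssim\delta\int_0^{1/\La_3}\frac{\max_{n\le l\le3}\|V_l\|_2}{\sqrt{t(1-t\La_n)}}\,dt .
\end{equation}
The next two steps show that this integral is $\lesssim m$. To control $w_l$, we apply Lemma \ref{lem:tail} to $F_{\ge l}$: for every $M\ge1$,
\begin{equation}\label{eq:w}
w_l\le3M\sqrt{\La_l}+\tilde w_l,\qquad\tilde w_l\ge0,\qquad\|\tilde w_l\|_2\lesssim\sqrt{\La_l}\,e^{-M}+\sqrt\delta .
\end{equation}

\smallskip\noindent\emph{Step 4: a gain at small times.}
The last estimate in \eqref{eq:pq} would lose a logarithm near $t=0$. We claim that
\begin{equation}\label{eq:gain}
\E p^2\lesssim m\La_3^{-5}t^{-5/6},\qquad0<t<1 .
\end{equation}
If $t^{5/8}\le\eta$, this follows from $\E p^2\lesssim m/\eta$. We may thus assume that $\delta\le t^{5/8}$.

Let $\E''$ denote conditional expectation given $(F,Z')$, and put
\[
U=\E''X,\qquad\Theta(x)=|S_{\le3}^{1/2}(x-a)|^2+t .
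\]
Since $g'\le0$, we have for $k\le3$
\[
\E''\nabla_kh(X)=-2p\,(U_k-a_k)+\sqrt{2s_k}\,\E''[g'(Y)Z_k''].
\]
Apply $S_k^{1/2}$ to this identity. By Gaussian integration by parts, the left side then has norm $\lesssim s_k^{-1/2}$. By Lemma \ref{lem:split}, applied to $Z''$, and \eqref{eq:g1}, the last term has norm $\lesssim\sqrt t\,\bar p$. As $p\lesssim\bar p\le1/(t\La_2)$, we conclude that $p\,\Theta(U)^{1/2}\lesssim\La_3^{-1}t^{-1/2}$. Moreover $\E''\Theta(X)\le2\Theta(U)$, so Jensen's inequality gives
\begin{equation}\label{eq:p52}
\E p^{5/2}\lesssim\La_3^{-5/2}t^{-5/4}I,\qquad I=\E\Theta(X)^{-5/4}.
\end{equation}

To estimate $I$, let $B=\sum_{k\le3}S_k/\|S_k\|_{\HS}^2$. Then $0\le SB\le\Id$, $\tr(SB)=3$ and $B\le9\La_3^{-2}S_{\le3}$. The field $\Phi(x)=\Theta(x)^{-5/4}B(x-a)$ has derivative
\[
\nabla\Phi=\Theta^{-5/4}B-\tfrac52\Theta^{-9/4}\,B(x-a)\otimes S_{\le3}(x-a).
\]
Consequently,
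\[
\ip S{\nabla\Phi}\ge\tfrac12\Theta^{-5/4},\quad\|\nabla\Phi\|_{\HS}\lesssim\La_3^{-2}\Theta^{-5/4},\quad|\ip x\Phi|\lesssim\La_3^{-2}|S^{1/2}x|\,\Theta^{-3/4}.
\]
Lemma \ref{lem:tail} applies to $S^{1/2}X$ with $T=1$ and $\delta_0\le2\Dh\le2$, so $\E|S^{1/2}X|^4\lesssim1$. The Stein identity for $X$ and H\"older's inequality now give
\[
I\lesssim\La_3^{-2}\big(I^{3/5}+\delta t^{-5/8}I^{1/2}\big)\le\La_3^{-2}\big(I^{3/5}+I^{1/2}\big).
\]
Hence $I\lesssim\La_3^{-5}$. The claim follows from \eqref{eq:p52} and $\E p^2\le(\E p)^{1/3}(\E p^{5/2})^{2/3}$.

\smallskip\noindent\emph{Step 5: the integral in \eqref{eq:int}.}
First let $0<t<1$, so that $n=1$ and $\bar p\le\min(1/\eta,1/(t\La_2))$. Take $M=\log(e/(t\La_2))$ in \eqref{eq:w}. Then $V_l\le q\tilde w_l+3MV_l^0$, where $V_l^0$ is defined like $V_l$, with $\sqrt{\La_l}$ in place of $w_l$. We have $\|q\tilde w_l\|_2\lesssim1+\sqrt\delta\,\bar p$, and
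\[
\int_0^1\frac{1+\sqrt\delta\,\bar p}{\sqrt{t(1-t)}}\,dt\lesssim1+\Big(\frac{\delta}{\eta\La_2}\Big)^{1/2}\lesssim m .
\]
For $l\le2$, the inequality $\min(x,y)^2\le x^{4/3}y^{2/3}$ and \eqref{eq:pq} give
\[
\|V_l^0\|_2^2\le t^{-1/3}\E q^{4/3}\lesssim m^2\La_2^{1/6}t^{-2/3}.
\]
For $l=3$, we use \eqref{eq:pq} and \eqref{eq:gain}, and take a geometric mean with weights $11/12$ and $1/12$:
\[
\|V_3^0\|_2^2=\La_3\E q^2\lesssim m^2\min\big(\La_3^{1/2}t^{-1},\La_3^{-4}t^{-5/6}\big)\le m^2\La_3^{1/8}t^{-71/72}.
\]
The terms $MV_l^0$ thus contribute at most a constant times
\[
m\La_2^{1/16}\int_0^1\frac{\log(e/(t\La_2))}{t^{143/144}\sqrt{1-t}}\,dt\lesssim m .
\]

Next let $1\le t<1/\La_2$, so that $n=2$, and put $s=t\La_2$. Here $\bar p\le\min(ms^{-1/2},\eta^{-1/2})$ and $V_3\le V_2$. Taking $M=\log(e/s)$, we find
\[
\|V_2\|_2\lesssim M\sqrt{\La_2m\bar p}+\big(s\sqrt{\La_2}+\sqrt\delta\big)\bar p\lesssim Ms^{-1/4}.
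\]
This range contributes at most $Cm\int_0^1\log(e/s)s^{-3/4}(1-s)^{-1/2}ds\lesssim m$.

Finally let $1/\La_2\le t<1/\La_3$, so that $n=3$ and $\bar p\le m$. Since $\delta\le5\La_3$, \eqref{eq:w} with $M=1$ gives $\|V_3\|_2\lesssim m\sqrt{\La_3}$, and the contribution is again $\lesssim m$. The left side of \eqref{eq:int} is therefore $\lesssim m\delta$.

\smallskip\noindent\emph{Step 6: the last block.}
Put $Y_k=|Z_k-a_k|^2$ for $k\le3$, and
\[
G(y)=\E g(y+Y_1+Y_2+Y_3),\qquad G_0(y)=\E g'(y+Y_1+Y_2).
\]
It remains to compare $\E G(|F_4-a_4|^2)$ with $\E G(|Z_4-a_4|^2)$. By \eqref{eq:g1}, $|G_0|\lesssim m$ and $|G_0'|\lesssim m/\eta$. Since $G'(y)=\E G_0(y+Y_3)$, \eqref{eq:g3} shows that $G'$ is $\frac12$-H\"older with constant $Cm/\sqrt{\La_3}$.

Let $v=\omega$ if $\omega>\La_4$ and $v=0$ otherwise, and set $\tilde G(y)=\E G(y+v(\zeta^2-1))$. The perturbation is centered, so
\[
\|\tilde G-G\|_\infty\lesssim\frac{mv^{3/2}}{\sqrt{\La_3}}\lesssim\frac{m\omega^2}{\sqrt{\La_3(\La_4+\omega)}} .
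\]
We may therefore replace $G$ by $\tilde G$. With $X_4=\sqrt{1-s}F_4+\sqrt sZ_4$ and $Y_4=|X_4-a_4|^2$, formula \eqref{eq:interp} becomes
\[
\frac d{ds}\E\tilde G(Y_4)=-\E\big[\tilde G'(Y_4)\tr A_{44}\big]-2\E\big[\tilde G''(Y_4)\ip{A_{44}(X_4-a_4)}{X_4-a_4}\big].
\]
The first term is $\lesssim m\delta$ in absolute value. For the second, apply \eqref{eq:g2} conditionally to a translate of $G_0$ and the variables $Y_3$ and $Y_4+v\zeta^2$. As $s\La_4+v\ge s(\La_4+\omega)/2$, this gives
\[
\big|\E[\tilde G''(Y_4)\mid F,Z']\big|\lesssim m\min\Big(\frac1\eta,\frac1{\sqrt{s\La_3(\La_4+\omega)}}\Big).
\]
By Lemmas \ref{lem:split} and \ref{lem:tail}, the second term is bounded by a constant times this quantity times
\[
\E\big[\|A\|_{\HS}(|F_4|^2+T_4+R^2)\big]\lesssim\omega^2+\delta\Dh .
\]
Since $\Dh\le\delta<\eta$, the derivative is at most $Cm\big(\delta+\omega^2/\sqrt{s\La_3(\La_4+\omega)}\big)$ in absolute value. Integration over $s\in(0,1)$ completes the proof.
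\end{proof}

\begin{remark}
Ellipsoids are covered by applying Theorem \ref{thm:main} to $BF$ and $BZ$ for a bounded operator $B$. If $B^*B$ is Hilbert--Schmidt, the discrepancy $\Delta$ of $BF$ is at most $2\|B^*B\|_{\HS}\Dh$. For such ellipsoids, the right side of \eqref{eq:BC} alone controls the error.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Let $\dim K=\infty$. For every covariance operator $S$, every $R\ge0$ and every $\eps>0$, there are a Dirichlet structure and an eigenfunction $F\in\mathbb D$ with $\Delta\le\eps$ and
\[
\beta_R(F,Z)\gtrsim\Psi_2(\eps)+\Psi_4\Big(\sqrt{(T_4+R^2)\eps}\Big).
\]
\end{theorem}

Together with Theorem \ref{thm:main}, this proves \eqref{eq:modulus}. Write $Z=\sum_j\sqrt{\lambda_j}\zeta_je_j$, let $Z_*$ be the part of this sum with $j\ge4$, and put $Y_0=|Z|^2$ and $Y_*=|Z_*|^2$. For $\theta\ge0$,
\begin{equation}\label{eq:lap}
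1\le\E e^{-\theta(Y_*-T_4)}=\prod_{j\ge4}e^{\theta\lambda_j}(1+2\theta\lambda_j)^{-1/2}\le e^{\theta^2\La_4^2}.
\end{equation}
The following lemma detects a centered perturbation of $Y_0$ of size $u$.

\begin{lemma}\label{lem:detect}
Let $u>0$ and $v=u+\La_4$. Suppose that $\E[\xi\mid Z]=0$, that $(\xi,Y_*)$ is independent of $(\zeta_1,\zeta_2,\zeta_3)$, and that
\begin{equation}\label{eq:detect}
\E\big[e^{-\theta(Y_*-T_4)}(e^{-\theta\xi}-1)\big]\asymp u^2/v^2\qquad\text{for }\theta\in\{1/v,2/v\}.
\end{equation}
Then $\dK(Y_0+\xi,Y_0)\gtrsim\Psi_4(u)$.
\end{lemma}

\begin{proof}
Put $\mathcal D(\varphi)=\E\varphi((Y_0+\xi-T_4)/v)-\E\varphi((Y_0-T_4)/v)$. By independence,
\[
\mathcal D(e^{-y})\asymp\mathcal D(e^{-2y})\asymp\frac{u^2}{v^2}\prod_{j\le3}(1+\lambda_j/v)^{-1/2}\gtrsim\Psi_4(u).
\]
For $c>0$ let $\varphi_c(y)=(1-\exp(-ce^{-y}))/c$. With $x=e^{-y}$ we have $\varphi_c''=x(1-cx)e^{-cx}\ge x-2cx^2$, so $\varphi_c-e^{-y}+\frac c2e^{-2y}$ is convex. By the conditional Jensen inequality,
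\[
\mathcal D(\varphi_c)\ge\mathcal D(e^{-y})-\tfrac c2\mathcal D(e^{-2y})\gtrsim\Psi_4(u)
\]
if $c$ is a small enough absolute constant. Since $\varphi_c$ is monotone with values in $[0,1/c]$, also $\mathcal D(\varphi_c)\le\dK(Y_0+\xi,Y_0)/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mathcal M$ be the supremum of $\beta_R(F,Z)$ over eigenfunctions with $\Delta\le3\eps$. By the doubling property of $\Psi_n$, it suffices to bound $\mathcal M$ from below by each of $\Psi_2(\eps)$, $\Psi_4(R\sqrt\eps)$ and $\Psi_4(\sqrt{T_4\eps})$. A centered Gaussian is an eigenfunction of the Ornstein--Uhlenbeck generator, with $\Gamma(F,-L^{-1}F)$ equal to its covariance. We will also use that $\dK$ is lower semicontinuous under convergence in distribution. Let $(f_i)$ be an orthonormal sequence, and let $\zeta,\zeta_i'$ be independent standard Gaussians, independent of $Z$.

\smallskip\noindent\emph{A shift of the squared norm.}
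Following the counterexample of \cite{BBCP}, take $F=Z+\sqrt{\eps/n}\sum_{i\le n}\zeta_i'f_i$. Then $\Dt=\eps$, $\Dh=\eps/\sqrt n$, and $|F|^2\to Y_0+\eps$ in probability as $n\to\infty$. Hence $\mathcal M\ge\sup_yP(y<Y_0\le y+\eps)$. With $v=\eps+\La_2$, Chebyshev's inequality gives
\[
P(|Y_0-T_2|\le3v)\ge\tfrac12P(\lambda_1\zeta_1^2\le v)\gtrsim\sqrt{v/(\eps+\La_1)}.
\]
Covering this interval by at most $8v/\eps$ intervals of length $\eps$ shows that $\mathcal M\gtrsim\Psi_2(\eps)$.

\smallskip\noindent\emph{A perturbation along the center.}
Let $R>0$ and $u=R\sqrt\eps$. In the spirit of Senatov's lower bounds for sums \cite{Se}, we place the center in a direction where $Z$ has almost no variance. Take $F=Z+\sqrt\eps\,\zeta f_n$ and $a=-Rf_n$, so that $\Delta=2\eps$. As $n\to\infty$,
\[
|F-a|^2-R^2\to Y_0+2u\zeta+\eps\zeta^2,\qquad|Z-a|^2-R^2\to Y_0 .
\]
The variable $\xi=2u\zeta$ satisfies \eqref{eq:detect}, by \eqref{eq:lap} and $\E e^{-\theta\xi}=e^{2\theta^2u^2}$. Removing $\eps\zeta^2$ changes the Kolmogorov distance by at most $\E Q(Y_0,\eps\zeta^2)\lesssim\Psi_2(\eps)$. Lemma \ref{lem:detect} and the first example give $\Psi_4(u)\lesssim\mathcal M+\Psi_2(\eps)\lesssim\mathcal M$.

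\smallskip\noindent\emph{A random dilation.}
If $T_4\le\eps$, then $\Psi_4(\sqrt{T_4\eps})\le\Psi_2(\eps)$ and there is nothing to prove. Otherwise put $n=\lceil T_4/\eps\rceil+2$ and $u=T_4/\sqrt n\asymp\sqrt{T_4\eps}$. Let $\varrho>0$ be independent of the $\zeta_j$, with $\varrho^2\sim\chi_n^2$. Consider the Dirichlet structure obtained by closure from
\[
\Gamma(f,f)=(\partial_\varrho f)^2+\sum_{j\le3}(\partial_jf)^2+\frac{n-1}{\varrho^2}\sum_{j\ge4}(\partial_jf)^2
\]
on smooth cylindrical functions of $(\varrho,\zeta_1,\zeta_2,\dots)$. With $L_j=\partial_j^2-\zeta_j\partial_j$, its generator is
\[
L=\partial_\varrho^2+\Big(\frac{n-1}\varrho-\varrho\Big)\partial_\varrho+\sum_{j\le3}L_j+\frac{n-1}{\varrho^2}\sum_{j\ge4}L_j .
\]
This generator is diagonalizable. Indeed, let $H$ be a product of Hermite polynomials, of degree $d'$ in $\zeta_1,\zeta_2,\zeta_3$ and degree $d$ in the other variables, and let $\gamma\ge0$ solve $\gamma(\gamma+n-2)=(n-1)d$. With the Laguerre polynomials $\ell_k^{(\alpha)}$, the functions $\varrho^\gamma\ell_k^{(\gamma+n/2-1)}(\varrho^2/2)H$ form an orthogonal basis of eigenfunctions, with eigenvalues $-(\gamma+2k+d')$.

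Let $F=Z-Z_*+\varrho Z_*/\sqrt n$. Direct computation gives $LF=-F$ and
\[
\Gamma(F,-L^{-1}F)-S=\frac1n\big(Z_*\otimes Z_*-\E[Z_*\otimes Z_*]\big).
\]
Hence $\Dt=\sqrt2\La_4/n$ and $\Dh=(T_4^2+\La_4^2)^{1/2}/n$, so $\Delta\le3\eps$. Moreover $|F|^2=Y_0+\xi$ with $\xi=(\varrho^2/n-1)Y_*$, and it remains to verify \eqref{eq:detect}.

Put $v=u+\La_4$, $x=\theta Y_*$ and $x_0=\theta T_4$, so that $x_0^2/n=\theta^2u^2\le4$. The expectation in \eqref{eq:detect} equals
\[
\E\big[e^{x_0-x}(e^{\phi(x)}-1)\big],\qquad\phi(x)=x-\frac n2\log\Big(1+\frac{2x}n\Big).
\]
Here $\phi$ increases, $\phi(x)-x$ decreases, $0\le\phi(x)\le x^2/n$, and $\phi(x)\gtrsim x^2/n$ for $x\le n$. Distinguishing $x\ge x_0$ from $x<x_0$, we get
\[
0\le e^{x_0-x}(e^{\phi(x)}-1)\le\frac{x^2}ne^{x_0-x+\phi(x)}\le\frac{e^4}n\big(x^2+x_0^2e^{x_0-x}\big).
\]
By \eqref{eq:lap} and $\E Y_*^2\le3T_4^2$, the expectation is $\lesssim x_0^2/n$. Conversely, by the Paley--Zygmund and Chebyshev inequalities, the event $\{T_4/2\le Y_*\le T_4+7v\}$ has probability at least $\frac1{12}-\frac2{49}>0$. On it, the integrand is at least $e^{-14}\phi(x_0/2)\gtrsim x_0^2/n$. Thus \eqref{eq:detect} holds, and Lemma \ref{lem:detect} gives $\mathcal M\gtrsim\Psi_4(u)$.
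\end{proof}

\begin{remark}
In the first example $\Dh\to0$, so $\Dt$ cannot be omitted from Theorem \ref{thm:main}. In all three examples, the trace norm of $\Gamma(F,-L^{-1}F)-S$ is $\lesssim\eps$ in $L^2$. Hence \eqref{eq:modulus} remains true if $\Delta$ is replaced by this stronger norm. The third example shows that the factor $T_4$, which is absent from the comparison of two Gaussians in \cite{GNSU}, is needed for general $F$.
\end{remark}

\subsection{Fourth Moment bounds}

The hypothesis below holds for eigenfunctions of a chaotic generator in the sense of \cite{BC}, and in particular for multiple Wiener--It\^o integrals of any order. The spectral argument in the proof is due to Azmoodeh, Campese and Poly \cite{ACP}. For vectors of multiple integrals, the bound on $\Dh$ goes back to \cite{NR}.

\begin{corollary}\label{cor:four}
Let $F\in L^4(\Omega;K)$ have covariance $S$ and satisfy $LF=-\mu F$ with $\mu>0$. Assume that all products $F^iF^j$ lie in $\mathcal H=\bigoplus_{\alpha\le2\mu}\ker(L+\alpha\Id)$. Then
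\[
2\Dh^2+\Dt^2\le\E|F|^4-\E|Z|^4 .
\]
Consequently, if $\lambda_4>0$,
\[
\beta_R(F,Z)\lesssim\frac1{\sqrt{\La_1\La_2}}\Big(1+\frac{T_4+R^2}{\sqrt{\La_3\La_4}}\Big)\sqrt{\E|F|^4-\E|Z|^4}.
\]
\end{corollary}

\begin{proof}
On $\mathcal H$, the operator $J=\Id+L/(2\mu)$ satisfies $0\le J^2\le J\le\Id$. Let $A=\Gamma(F,-L^{-1}F)-S$. Since $2\Gamma(F^i,F^j)=(L+2\mu)(F^iF^j)$, we have
\[
A_{ij}=J(F^iF^j-S_{ij}),\qquad\tr A=J(|F|^2-\tr S).
\]
These variables are centered. It follows that $\Delta<\infty$, $\Dh^2\le\E\ip{AF}F$ and $\Dt^2\le\E[|F|^2\tr A]$. Now use \eqref{eq:stein} with $\Phi(x)=|x|^2x$, which is justified by the truncation in Lemma \ref{lem:tail} and dominated convergence:
\[
\E|F|^4=(\tr S)^2+2\|S\|_{\HS}^2+\E[|F|^2\tr A]+2\E\ip{AF}F .
\]
The first two terms add up to $\E|Z|^4$. This proves the first assertion, and the second follows from \eqref{eq:linear}.
\end{proof}

Theorem \ref{thm:lower} concerns the discrepancy $\Delta$ on general Dirichlet structures. We do not claim that the spectral factor in Corollary \ref{cor:four} is optimal on a fixed Wiener chaos.

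\section{The functional Breuer--Major theorem on balls}\label{sec:BM}

Let $(X_i)$ be a stationary sequence of standard Gaussians with covariance function $\rho$, and let $H_d$ be the Hermite polynomial of degree $d\ge2$. We regard
\[
U_n(t)=\frac1{\sqrt n}\sum_{1\le i\le nt}H_d(X_i)
\]
and a standard Brownian motion $W$ as elements of $K=L^2([0,1])$.

\begin{corollary}
Suppose that $\sum_{k\in\mathbb Z}\big(|\rho(k)|+|k||\rho(k)|^d\big)<\infty$ and $\sigma^2=d!\sum_k\rho(k)^d>0$. Then $\beta_R(U_n,\sigma W)\le C_{d,\rho}(1+R^2)n^{-1/2}$ for all $R\ge0$.
\end{corollary}

\begin{proof}
For the Ornstein--Uhlenbeck structure, $\Gamma(U_n,-L^{-1}U_n)$ is the finite rank operator with kernel
\[
\tau(s,t)=\frac dn\sum_{i\le ns,\ j\le nt}\rho(i-j)H_{d-1}(X_i)H_{d-1}(X_j).
\]
The number of pairs with $i-j=k$ differs from $n\min(s,t)$ by at most $|k|+1$. Thus $\E\tau(s,t)=\sigma^2\min(s,t)+O(1/n)$, uniformly in $s,t$. By the diagram formula, the covariance of the Hermite products indexed by $(i,j)$ and $(k,l)$ is bounded by
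\[
C_d\big(|\rho(i-k)|+|\rho(i-l)|+|\rho(j-k)|+|\rho(j-l)|\big).
\]
Since $\rho$ is summable, $\operatorname{Var}\tau(s,t)=O(1/n)$ uniformly. Integrating over the square and over its diagonal gives $\Delta=O(n^{-1/2})$. The covariance of $\sigma W$ has infinite rank, so \eqref{eq:linear} applies.
\end{proof}

\end{document}
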